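\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sC}{\mathscr C}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}
\newcommand{\disc}{{\operatorname{disc}}}
\newcommand{\cusp}{{\operatorname{cusp}}}
\newcommand{\inv}{{\operatorname{inv}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}
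\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\numberwithin{equation}{section}
\setcounter{tocdepth}{1}

\title[Paley--Wiener theorems for spherical varieties]{A short proof of the
Paley--Wiener theorems for $p$-adic spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delorme, Harinck and Sakellaridis described the spectral transforms of the
Schwartz space $\cS(X)$ and of the Harish-Chandra Schwartz space $\sC(X)$, for a
class of $p$-adic spherical varieties $X$ that includes the symmetric ones. We
give a short proof of both of their Paley--Wiener theorems. It rests on a linear
recurrence, with coefficients in the Bernstein center, satisfied by the
asymptotics maps. In $L^2(X)$ the recurrence gives a contour integral for the
Bernstein maps. In exponentially weighted $L^2$-spaces it gives an estimate that
replaces the support theorem.
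\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to prove the two Paley--Wiener theorems of Delorme, Harinck and
Sakellaridis \cite{DHS} by a much shorter route, in the generality in which they
are stated there. Like those authors, we start from the Plancherel formula of
Sakellaridis--Venkatesh \cite{SV} and Delorme \cite{De}. No result proven in
\cite{DHS} is used. The hypotheses are listed in \S\ref{ssassumptions}; every
symmetric variety satisfies them.

Let $X$ be a spherical variety for a reductive group $G$ over a non-Archimedean
local field. We use the same letter for a variety and for its rational points.
Let $\Delta_X$ be the set of simple spherical roots and $W_X$ the little Weyl
group. Each $\Theta\subset\Delta_X$ gives a boundary degeneration $X_\Theta$,
parabolically induced from a variety $X_\Theta^L$ for a Levi subgroup
$L_\Theta$, and $X_{\Delta_X}=X$. Put
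$W_X(\Omega,\Theta)=\{w\in W_X\mid w\Theta=\Omega\}$, and write
$\Theta\sim\Omega$ if this set is nonempty. Whenever the elements
$w\in W_X(\Omega,\Theta)$ act between the summands of a direct sum over
$\Theta$, the exponent ``$\inv$'' denotes the collections $(f_\Theta)_\Theta$ in
which each such $w$ takes $f_\Theta$ to $f_\Omega$.

\subsection{Paley--Wiener for the Harish-Chandra Schwartz space}

Let $\iota_\Theta:L^2(X_\Theta)\to L^2(X)$ be the Bernstein map. Let
$\iota^*_{\Theta,\disc}$ be its adjoint, followed by projection to the part of
$L^2(X_\Theta)$ that is discrete modulo the center. We take the following theorem
as known.

\begin{theorem}[{\cite[Theorem 7.3.1]{SV}, \cite[Theorem 6]{De}}]\label{L2}
For $w\in W_X(\Omega,\Theta)$ there are unitary $G$-isomorphisms
$S_w:L^2(X_\Theta)_\disc\to L^2(X_\Omega)_\disc$, which are $w$-equivariant for
the split centers of $L_\Theta$ and $L_\Omega$, such that $S_{w'}S_w=S_{w'w}$ and
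\begin{equation}\label{ii}
\iota^*_{\Omega,\disc}\,\iota_\Theta=\sum_{w\in W_X(\Omega,\Theta)}S_w
\qquad\text{on }L^2(X_\Theta)_\disc .
\end{equation}
With $c(\Theta)=\#\{w\in W_X\mid w\Theta\subset\Delta_X\}$, the map
$\iota^*=\bigoplus_\Theta c(\Theta)^{-1/2}\iota^*_{\Theta,\disc}$ is an isometry
of $L^2(X)$ onto $\bigl(\bigoplus_\Theta L^2(X_\Theta)_\disc\bigr)^\inv$.
\end{theorem}

Let $\hat X_\Theta^\disc$ be the set of irreducible representations $\sigma$ of
$L_\Theta$ that occur discretely, modulo the center, in $L^2(X^L_\Theta)$. The
square-integrable embeddings of the contragredient of $\sigma$ define a
$\sigma$-isotypic quotient of $\cS(X_\Theta^L)$, and hence by induction a quotient
$\sL_{\Theta,\sigma}$ of $\cS(X_\Theta)$. The connected components of
$\hat X_\Theta^\disc$ are orbits of a compact torus of unramified characters.
Twisting by these characters and their complexification identifies the spaces
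$\sL_{\Theta,\sigma}$ with one another, and makes them the fibers of an algebraic
vector bundle $\sL_\Theta$. Embeddings with compact support modulo the center
define in the same way a quotient bundle $\mathcal L_\Theta$, supported on a
subset $\hat X_\Theta^\cusp$. Sections are always understood to be fixed by some
compact open subgroup. The normalized constant term $E^*_{\Theta,\disc}\Phi$ of
$\Phi\in\cS(X)$ is a rational section of $\sL_\Theta$. Its image in
$\mathcal L_\Theta$ is denoted by $E^*_{\Theta,\cusp}\Phi$.

The first theorem is \cite[Theorems 1.3 and 1.4]{DHS}.

\begin{theorem}[cf.\ \S\ref{sec:HC}]\label{PWC}\
\begin{enumerate}
\item The space $\sC(X_\Theta)_\disc:=\sC(X_\Theta)\cap L^2(X_\Theta)_\disc$ is a
topological direct summand of $\sC(X_\Theta)$. The spectral transform identifies
it with $C^\infty(\hat X_\Theta^\disc,\sL_\Theta)$.
\item Each $w\in W_X(\Omega,\Theta)$ maps $\hat X_\Theta^\disc$ isomorphically
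onto $\hat X_\Omega^\disc$, and $S_w$ is given by a rational family
$\sS_w:\sL_{\Theta,\sigma}\to\sL_{\Omega,{}^w\sigma}$ with no poles on the
unitary set. Thus $S_w$ restricts to an isomorphism
$\sC(X_\Theta)_\disc\to\sC(X_\Omega)_\disc$, which is $w$-equivariant for the
ring $C^\infty(\hat X_\Theta^\disc)$.
\item The map $\iota^*$ restricts to an isomorphism of LF-spaces from $\sC(X)$
onto $\bigl(\bigoplus_\Theta\sC(X_\Theta)_\disc\bigr)^\inv$. The normalized
constant terms have no poles on the unitary set, and extend to an isomorphism
\[
\sC(X)\xrightarrow{\ \sim\ }
\Bigl(\bigoplus_\Theta C^\infty(\hat X_\Theta^\disc,\sL_\Theta)\Bigr)^\inv .
\]
\end{enumerate}
\end{theorem}

\subsection{Paley--Wiener for the Schwartz space}

For compactly supported functions, the role of $\iota_\Theta$ is played by the
asymptotics map $e_\Theta:\cS(X_\Theta)\to\cS(X)$, with adjoint
$e_\Theta^*:C^\infty(X)\to C^\infty(X_\Theta)$. The cuspidal subspace
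$\cS(X_\Theta)_\cusp$ consists of the functions whose Hecke translates, at any
fixed level, lie in a finitely generated module over the center of $X_\Theta$.
Let $e^*_{\Theta,\cusp}$ be $e_\Theta^*$ followed by the cuspidal projection
(\S\ref{sec:cusp}). The second theorem is \cite[Theorems 1.7--1.9]{DHS}.

\begin{theorem}[cf.\ \S\ref{sec:S}]\label{PWS}\
\begin{enumerate}
\item The space $\cS(X_\Theta)_\cusp$ is a direct summand of $\cS(X_\Theta)$,
identified by the spectral transform with the space
$\CC[\hat X_\Theta^\cusp,\mathcal L_\Theta]$ of regular sections. Moreover
$\cS(X)=\sum_\Theta e_\Theta\cS(X_\Theta)_\cusp$.
\item The $\sS_w$ preserve the cuspidal bundles. Let
$\CC^+[\hat X_\Theta^\cusp,\mathcal L_\Theta]$ be spanned by the images of
regular cuspidal sections under all $\sS_w$, $w\in W_X(\Theta,\Omega)$. Then the
$E^*_{\Theta,\cusp}$ give an isomorphism
\[
\cS(X)\xrightarrow{\ \sim\ }
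\Bigl(\bigoplus_\Theta\CC^+[\hat X_\Theta^\cusp,\mathcal L_\Theta]\Bigr)^\inv .
\]
\item Fourier inversion on a sufficiently positive translate of the unitary set
embeds $\CC^+[\hat X_\Theta^\cusp,\mathcal L_\Theta]$ in
$C^\infty(X_\Theta)_\cusp$. Let $\cS^+(X_\Theta)_\cusp$ be the image, and let
$\mathfrak S_w$ be the isomorphisms between these images that correspond to the
$\sS_w$. They are $w$-equivariant for $\CC[\hat X_\Theta^\cusp]$ and satisfy
$\mathfrak S_{w'}\mathfrak S_w=\mathfrak S_{w'w}$. For $\Omega\sim\Theta$ we have
$e_\Omega^*e_\Theta=\sum_{w\in W_X(\Omega,\Theta)}\mathfrak S_w$ on
$\cS(X_\Theta)_\cusp$. Finally,
\[
\bigoplus_\Theta e^*_{\Theta,\cusp}:\ \cS(X)\xrightarrow{\ \sim\ }
\Bigl(\bigoplus_\Theta\cS^+(X_\Theta)_\cusp\Bigr)^\inv .
\]
\end{enumerate}
\end{theorem}

Multiplication on the spectral side gives the rings of multipliers of \cite{DHS}.

\begin{corollary}
The rings $\bigl(\bigoplus_\Theta C^\infty(\hat X_\Theta^\disc)\bigr)^\inv$ and
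$\bigl(\bigoplus_\Theta\CC[\hat X_\Theta^\cusp]\bigr)^\inv$ act canonically, by
continuous $G$-endomorphisms, on $\sC(X)$ and on $\cS(X)$ respectively.
\end{corollary}

\subsection{Proofs}

A translation $a$ of $X_\Theta$ satisfies a polynomial equation over the Bernstein
center of $G$. So the sequence $n\mapsto e_\Theta a^nf$ satisfies a linear
recurrence, governed by a companion matrix $C$ whose entries are Hecke operators.
We study the spectrum of $C$ in two completions of $\cS(X)$.

In $L^2(X)$ the spectrum lies on finitely many circles, and $\iota_\Theta$ is
obtained from $e_\Theta$ by the Riesz projector of the unit circle (Proposition
\ref{formula}). It follows that $\iota_\Theta$ preserves Harish-Chandra Schwartz
functions. The Fredholm alternative then shows that $\sC(X)$ is the sum of the
spaces $\iota_\Theta\sC(X_\Theta)_\disc$, so that $\iota^*$ can be computed from
\eqref{ii} and needs no estimate of its own. The $S_w$ are regular because they
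are products of bounded rational functions of one variable.

In an exponentially weighted $L^2$-space, a bound for the spectral radius of
$C^{-1}$ shows that $e^*_{\Theta,\cusp}\Phi$ has a convergent Mellin transform
(Proposition \ref{growth}). This allows us to cancel elements of the Bernstein
center. On cuspidal functions, $e_\Theta$ and $\iota_\Theta$ agree after
multiplication by one such element (Lemma \ref{agree}), and smooth scattering is
then read off from unitary scattering.

We thereby dispense with several of the longer steps of \cite{DHS}: the linearity
of the poles of Eisenstein integrals, the estimates for their derivatives, the
eigenspace decomposition of their asymptotics, and the weak tangent spaces of
families of representations. We also need neither the strong form of generic
injectivity nor the support theorem of \cite[Proposition 5.4.5]{SV}, which goes
back to Bezrukavnikov and Kazhdan \cite{BK}. The price is that we use Bernstein's
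description \cite{Be} of the center for $G$ itself. So our argument, unlike
\cite[\S16]{DHS}, does not give a new proof of that description.

Several ideas are borrowed. That $\iota_\Theta$ is the unitary part of $e_\Theta$
is the principle behind Bernstein's construction, see \cite[\S11]{SV}. Studying
constant terms through a first-order system and its spectral projectors is
Harish-Chandra's method; see \cite{DKS} for real spherical spaces, and
\cite{Wa,DH} for the separation of exponents in $p$-adic wave packets. Lemma
\ref{commutator} is a standard estimate for inverses of banded matrices, cf.\
\cite{Ja}. Parametrices built from models at infinity are common in scattering
theory, and reduction to rank one is classical for intertwining operators. From
\cite{DHS} we retain the idea that a convergent Mellin transform excludes torsion,
the duality argument in Proposition \ref{cuspidal}, the use of the geometric lemma
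in Proposition \ref{fibers}, and the averaging in \S\ref{sec:S}. For symmetric
spaces, preservation of cuspidality under scattering was first proven by Carmona
and Delorme \cite{CD}. A different and less precise Paley--Wiener property, valid
for more spaces, is due to Yom Din \cite{YD}.

\part{Notation and preliminaries}

\section{Boundary degenerations and asymptotics maps}\label{sec:prelim}

This section collects the known results that we use, besides Theorem \ref{L2} and
textbook representation theory \cite{Ca,Re}.

\subsection{Assumptions}\label{ssassumptions}

The field has characteristic zero. The variety $X$ is homogeneous and
quasi-affine, it carries an eigenmeasure, and the split center of $G$ surjects
onto that of $X$. All actions on functions are normalized to be unitary. We assume
one of the following:
\begin{itemize}
\item $X$ is symmetric (any characteristic other than $2$ is then allowed);
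\item $G$ is split, $X$ is wavefront, all $X_\Theta^L$ are factorizable, generic
injectivity \cite[\S14.2]{SV} holds, and so does the explicit Plancherel formula,
in the form \ref{Aeis} below.
\end{itemize}
These are the hypotheses of \cite[\S2.1]{DHS}, with ordinary generic injectivity
in place of the strong one. As there, we write only the case of the trivial line
bundle. For Whittaker-induced spaces one keeps only the $J$-orbits that support an
invariant section, and takes for $\delta_y$ below such a section of norm one.

\subsection{The group}

Fix a maximal split torus $A_0$ in a minimal parabolic $P_0$, and a special
maximal compact subgroup $K$ in good position. Let $W$ be the Weyl group and
$\fa=X_*(A_0)\otimes\mathbb R$. We identify $\fa$ with its dual by a rational
$W$-invariant inner product. For a Levi subgroup $M\supset A_0$, let $\pr_M$ be
the orthogonal projection to the subspace $\fa_M$ given by its split center.
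Let $H_G(g)\in\fa$ be the dominant Cartan projection of $g\in G$.

Using a uniformizer, regard $X_*(A_0)$ as a subgroup of $A_0$, scaled so that
$|\xi(\lambda)|=e^{\ip\xi\lambda}$ for algebraic characters $\xi$. Fix a
$W$-stable subgroup $\Lambda\subset X_*(A_0)$ of finite index such that
$\pr_M\Lambda\subset X_*(A_0)$ for all $M$. We write it multiplicatively when it
acts.

It suffices to prove our theorems for $J$-fixed vectors, as $J\subset K$ runs over
a basis of compact open subgroups. By \cite[\S\S2--3]{Be} we may choose $J$ so
that taking $J$-fixed vectors is an equivalence from a sum of finitely many
Bernstein components to modules over the Hecke algebra $\cH=\cH(G,J)$. The center
$\fz$ of $\cH$ is the ring of regular functions on the cuspidal supports
$(M,\tau)$ in those components, and $\cH$ is a finite $\fz$-module. On a
representation induced from a Levi subgroup $L$, the ring $\fz$ acts through its
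natural map to the Bernstein center of $L$. It is stable under the adjoint
$z\mapsto z^*$.

Let $\psi_\tau$ denote the central character of $\tau$. The \emph{real part} of
$(M,\tau)$ is the vector $\nu\in\fa_M$ with
$|\psi_\tau(\lambda)|=e^{\ip\nu\lambda}$. As a function of the cuspidal support it
is defined up to $W$.

\subsection{The spaces $X_\Theta$}\label{ssgeometry}

References for this subsection are \cite[\S\S2, 4, 5.3, 15.3]{SV} in the split
case and \cite{De,BO,DS} in the symmetric case.

The set $\Delta_X$ is a basis of a root system in a subspace $\fa_X\subset\fa$.
Its Weyl group is $W_X$, whose elements are induced by elements of $W$. Vectors of
$\fa_X$ that are dominant for $G$ are dominant for $\Delta_X$. Let
$\fa_\Theta\subset\fa_X$ be the orthogonal complement of $\Theta$, with orthogonal
projection $\pr_\Theta$. We have $X_\Theta=X_\Theta^L\times^{P_\Theta^-}G$, where
$P_\Theta^-$ is opposite to a standard parabolic $P_\Theta$ with Levi subgroup
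$L_\Theta$.

The lattice $\Lambda_\Theta=\Lambda\cap\fa_\Theta$ is central in $L_\Theta$. It
acts on $X_\Theta$ as a cocompact subgroup of the center of $X_\Theta$. It
contains an element $a_\Theta$ that is strictly $P_\Theta$-dominant, and we fix
one. Then $\ip\alpha{a_\Theta}>0$ for $\alpha\in\Delta_X\smallsetminus\Theta$.

For a $J$-orbit $y\subset X_\Theta$, let $\delta_y$ be its characteristic
function, scaled to have $L^2$-norm one. We let $\lambda\in\Lambda_\Theta$ act on
functions by $\lambda\delta_y=\delta_{y\lambda}$. On
$\cS(X_\Theta)=I_{P_\Theta^-}\cS(X_\Theta^L)$, this is induced from the action of
$\lambda^{-1}\in L_\Theta$.

Factorizability means that the unramified characters of $L_\Theta$ attached to
$\fa_\Theta$ can be regarded as functions on $X^L_\Theta$. Their logarithms define
a \emph{degree} $\deg_\Theta:X_\Theta^L\to\fa_\Theta$, with values in a lattice
$\Gamma_\Theta\supset\Lambda_\Theta$. We extend it to $X_\Theta=X_\Theta^LK$ by
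$K$-invariance. Twisting by a character $\omega$ of $\Gamma_\Theta$ is then
multiplication by $\omega\circ\deg_\Theta$. On $X_\Omega$, for
$\Omega\subset\Theta$, we put $\deg_\Theta=\pr_\Theta\deg_\Omega$, using the same
base points.

The weak Cartan decomposition writes each point of $X$ as $x_ibk$. Here $x_i$ lies
in a finite subset of the open $P_0$-orbit, $b\in X_*(A_0)$ is dominant, and $k$
lies in a fixed compact set. Projecting $b$ to $\fa_X$ gives a function $H$ on
$X$, well defined up to a bounded error. There is a similar function on each
$X_\Theta$. We take $H:X_\Theta\to\fa_X$ to be $J$-invariant, with
$H(y\lambda)=H(y)+\lambda$ for $\lambda\in\Lambda_\Theta$. It has the following
properties:
\begin{itemize}
\item $\pr_\Theta H-\deg_\Theta$ is bounded, and $\ip\alpha H$ is bounded below
for $\alpha\in\Theta$;
\item $H(yg)-H(y)$ is bounded when $g$ stays in a compact set;
\item the number of $J$-orbits on which $H$ lies in a ball of radius one is
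bounded.
\end{itemize}
The space $\sC(X_\Theta)^J$ is the Fr\'echet space defined by the norms
$\|F\|_k=\|(1+|H|)^kF\|_{L^2}$, $k\ge0$; see \cite[\S3.5]{BePl}.

\subsection{Smooth and unitary asymptotics}\label{ssasymptotics}

Let $\Omega\subset\Theta$. Call a $J$-orbit in $X_\Omega$ or $X_\Theta$
\emph{deep}, for this pair, if $\ip\alpha H\ge c_J$ on it for all
$\alpha\in\Theta\smallsetminus\Omega$. Here $c_J$ is a sufficiently large
constant. Each deep orbit in either space corresponds to an orbit in the other,
under a partial bijection that preserves volume and $\deg_\Theta$ and changes $H$
by a bounded amount.

\begin{enumerate}
\renewcommand{\labelenumi}{(A\arabic{enumi})}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\item\label{Ae} There is a unique $G$-map
$e_\Omega^\Theta:\cS(X_\Omega)\to\cS(X_\Theta)$ which, for every $J$, sends
$\delta_y$ to $\delta_{y'}$ when $y$ is deep and $y'$ corresponds to $y$
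(\cite[\S5.1]{SV}, \cite{De}).
\item\label{Aiota} There is a unique bounded $G$-map
$\iota_\Omega^\Theta:L^2(X_\Omega)\to L^2(X_\Theta)$ such that
$\|(e^\Theta_\Omega-\iota^\Theta_\Omega)a_\Omega^nf\|\to0$ as $n\to+\infty$, for
all $f\in\cS(X_\Omega)$ (\cite[Theorem 11.1.2]{SV}, \cite[Theorem 5]{De}). Both
families of maps are transitive, and $L^2(X_\Theta)_\disc$ is the orthogonal
complement of the images of the $\iota_\Omega^\Theta$, $\Omega\subsetneq\Theta$
(\cite[\S11.6]{SV}, \cite[\S7.4]{De}).
\item\label{Afin} For each unitary character $\chi$ of $\Lambda_\Theta$, the
discrete part of $L^2(X_\Theta/\Lambda_\Theta,\chi)^J$ is finite-dimensional
(\cite[Theorem 9.2.1]{SV}, \cite[Theorem 4]{De}).
\item\label{Aeis} For $\Phi\in\cS(X)$, the spectral transform of
$\iota^*_{\Theta,\disc}\Phi$ is $E^*_{\Theta,\disc}\Phi$
(\cite[Theorem 15.6.1]{SV}, \cite[Theorem 7]{De}), and this section is rational
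(\cite[\S15.3]{SV}, \cite{BD}).
\end{enumerate}

Nothing else about Eisenstein integrals will be used. We omit the superscript when
it is $\Delta_X$. By uniqueness, $e_\Omega^\Theta$ and $\iota_\Omega^\Theta$ are
induced from the corresponding maps for $X_\Theta^L$, and they commute with
$\Lambda_\Theta$ and with twisting. So they preserve the grading by $\deg_\Theta$.
From \ref{Ae}, \ref{Aiota} and density we also get
\begin{equation}\label{asymiso}
\lim_{n\to+\infty}\ip{\iota_\Theta a_\Theta^nf}{\iota_\Theta a_\Theta^ng}=\ip fg
\qquad(f,g\in L^2(X_\Theta)).
\end{equation}

\section{The bundle of discrete coinvariants}\label{sec:bundle}

Fix a finite set $\Gamma_\Theta^0$ of representatives for
$\Gamma_\Theta/\Lambda_\Theta$. Every $J$-invariant function on $X_\Theta$ is
uniquely a series $F=\sum_{\lambda\in\Lambda_\Theta}\lambda F_\lambda$, with
$F_\lambda$ supported in the degrees $\Gamma^0_\Theta$. Its \emph{transform} is
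\[
\hat F(\chi)=\sum_\lambda\chi(\lambda)F_\lambda ,
\]
where $\chi$ lies in the unitary dual $\hat\Lambda_\Theta$ or in its
complexification. By a \emph{component} we mean a connected component of
$\hat X_\Theta^\disc$ on which $\sL_\Theta^J\ne0$.

\begin{lemma}\label{model}
There is a finite-dimensional graded space $V_\Theta$ of $L^2$-functions,
supported in the degrees $\Gamma_\Theta^0$, such that the transform identifies
$L^2(X_\Theta)^J_\disc$ with $L^2(\hat\Lambda_\Theta,V_\Theta)$. The components
form a finite covering of $\hat\Lambda_\Theta$. The direct image of $\sL^J_\Theta$
under this covering is the trivial algebraic bundle with fiber $V_\Theta$.
\end{lemma}

\begin{proof}
The transform decomposes $L^2(X_\Theta)^J$ under $\Lambda_\Theta$. It identifies
every fiber with the space of $J$-invariant $L^2$-functions supported in the
degrees $\Gamma^0_\Theta$. Let $V_\chi$ be the discrete part of the fiber at
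$\chi$. It is finite-dimensional by \ref{Afin}, and it is the direct sum of the
$\sL^J_{\Theta,\sigma}$, for the $\sigma$ on which $\Lambda_\Theta$ acts by
$\chi^{-1}$.

Twisting by a unitary character $\omega$ of $\Gamma_\Theta$ carries
$V_{\chi\omega}$ onto $V_\chi$, by multiplying the degree $\gamma$ by
$\omega(\gamma)$. Taking $\omega$ trivial on $\Lambda_\Theta$, we see that
$V_\chi$ is graded. Taking $\omega$ arbitrary, we then see that $V_\chi$ is
independent of $\chi$. Finally, the algebraic structure of $\sL_\Theta$ is defined
by twisting, and in our trivialization twisting is the diagonal matrix
$(\omega(\gamma))_\gamma$, which is regular and invertible as a function of
$\omega$.
\end{proof}

So regular, rational, smooth and $L^2$-sections of $\sL_\Theta^J$ are the same as
$V_\Theta$-valued functions of $\chi$ of the same kind.

An element $z\in\fz$ acts on $\sL^J_{\Theta,\sigma}$ by a scalar $z(\sigma)$,
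regular in $\sigma$. For a component $Y$, let $\fp_Y\subset\fz$ be the ideal of
elements that vanish on $Y$. It is prime and stable under $*$. An element outside
$\fp_Y$ is nonzero almost everywhere on $Y$ and on each of its translates in
$Y_\CC$. Let $\nu(\sigma)$ be the real part of the cuspidal support of $\sigma$.
It is constant on $Y$ and orthogonal to $\fa_{L_\Theta}$ there. Hence, if
$|\omega|=e^{\xi}$ with $\xi\in\fa_\Theta$,
\begin{equation}\label{norm}
|\nu(\sigma\otimes\omega)|^2=|\nu(\sigma)|^2+|\xi|^2\qquad(\sigma\in Y).
\end{equation}

\part{Asymptotics}

\section{A formula for the Bernstein maps}\label{sec:formula}

Let $d=|W|$. For $a\in\Lambda$, consider the polynomial whose value at a cuspidal
support $(M,\tau)$ is
\[
p_a(t)=\prod_{w\in W}\bigl(t-\psi_\tau(\pr_Mwa)^{-1}\bigr).
\]
Its coefficients are regular in $\tau$ and invariant under conjugation, so
$p_a\in\fz[t]$. Its constant term is a unit. Let
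$C_a\in\operatorname{GL}_d(\fz)$ be its companion matrix. At a cuspidal support
with real part $\nu$,
\begin{equation}\label{roots}
\text{the eigenvalues of $C_a$ have absolute values }e^{-\ip\nu{wa}},\quad w\in W.
\end{equation}

\begin{lemma}\label{recurrence}
For $a\in\Lambda_\Omega$ we have $p_a(a)=0$ on $\cS(X_\Omega)^J$. Hence, if $\phi$
is any $\fz$-linear map on this space, the vector
$U(f)=(\phi(a^jf))_{0\le j<d}$ satisfies $U(a^nf)=C_a^nU(f)$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
The operator $p_a(a)$ is induced by an element of the Bernstein center of
$L_\Omega$. This element vanishes at every cuspidal support of $L_\Omega$, because
of the factor with $w=1$. So it is zero.
\end{proof}

For the rest of this section fix $\Omega\subset\Theta$. Write $e$, $\iota$, $a$,
$C$ for $e_\Omega^\Theta$, $\iota_\Omega^\Theta$, $a_\Omega$, $C_a$, and put
$U(f)=(ea^jf)_{0\le j<d}$.

By \ref{Aiota} and induction, the maps $\iota^{\Theta*}_{\Xi,\disc}$,
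$\Xi\subset\Theta$, are jointly injective. By polar decomposition,
$L^2(X_\Theta)^J$ therefore embeds isometrically and $\fz$-linearly into a finite
sum of spaces $L^2(Y,\sL_\Xi^J)$. On each $Y$ the real part $\nu$ is constant. So
by \eqref{roots} there is a finite set $\mathcal R\ni1$ of positive numbers that
contains the absolute values of all the eigenvalues of $C$ on these components.

If $|t|$ is at distance $\epsilon>0$ from $\mathcal R$, then $p_a(t)$ is a normal
operator, bounded below by $\epsilon^d$. By Cramer's rule $t-C$ is invertible on
$(L^2(X_\Theta)^J)^d$, with entries of the inverse in the norm closure of $\fz$,
and for bounded $t$,
\begin{equation}\label{resolvent}
\|(t-C)^{-1}\|=O(\epsilon^{-d}).
\end{equation}
Let $\Pi$ and $\Pi_<$ be the Riesz projectors of $C$ for the unit circle and for
the open unit disc.

\begin{proposition}\label{formula}
For $f\in\cS(X_\Omega)^J$ we have
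\[
(\iota a^jf)_{0\le j<d}=\Pi\,U(f),\qquad
((e-\iota)a^jf)_{0\le j<d}=\Pi_<\,U(f).
\]
In particular, $\iota f$ lies in the $L^2$-closure of $\sum_j\fz\cdot ea^jf$, and
$\|(e-\iota)a^nf\|$ decays exponentially as $n\to+\infty$.
\end{proposition}

\begin{proof}
Put $U=U(f)$ and $U'=(\iota a^jf)_j$. By Lemma \ref{recurrence}, $C^nU'$ is
bounded for $n\in\Z$. So $U'$ has no spectral component off the unit circle, that
is, $U'=\Pi U'$.

By \ref{Aiota}, $C^n(U-U')\to0$. Along a subsequence this holds at almost every
point of the components $Y$. In a finite-dimensional space, a vector $u$ with
$\liminf\|C^nu\|=0$ lies in the sum of the generalized eigenspaces with
eigenvalues of absolute value $<1$. Indeed, otherwise some polynomial in $C$ takes
$u$ to a nonzero eigenvector whose eigenvalue has absolute value $\ge1$. Thus
$U-U'=\Pi_<(U-U')$, and both formulas follow.
\end{proof}

We now pass from the $L^2$-norm to the norms $\|\cdot\|_k$.

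\begin{lemma}\label{commutator}
For bounded $t$ with $|t|\notin\mathcal R$, the operator norm of $(t-C)^{-1}$ with
respect to $\|\cdot\|_k$ is $O\bigl((1+\|(t-C)^{-1}\|)^{k+1}\bigr)$.
\end{lemma}

\begin{proof}
Let $T=t-C$. Let $r$ be multiplication by $\min(1+|H|,N)$, and let
$\partial=[r,\,\cdot\,]$. For $g\in G$ we have $\partial^j(g)=(r-grg^{-1})^jg$.
This is bounded uniformly in $N$ and in $g$ in a compact set, by
\S\ref{ssgeometry}. So each $\partial^jT$ is bounded uniformly in $N$ and $t$.
Since $\partial(T^{-1})=-T^{-1}(\partial T)T^{-1}$, the operator
$\partial^j(T^{-1})$ has norm $O((1+\|T^{-1}\|)^{j+1})$. Now use
$r^kT^{-1}=\sum_j\binom kj\partial^j(T^{-1})r^{k-j}$ and let $N\to\infty$.
\end{proof}

\begin{proposition}\label{continuity}
The map $\iota$ sends $\sC(X_\Omega)$ continuously into $\sC(X_\Theta)$. If
$\Omega=\Theta\smallsetminus\{\alpha\}$, there is $\epsilon>0$ such that, for
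every $k$ and all deep orbits $y\subset X_\Omega$,
\begin{equation}\label{error}
\|(e-\iota)\delta_y\|_k=O\bigl((1+|H(y)|)^ke^{-\epsilon\ip\alpha{H(y)}}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By transitivity we may assume that $\Omega=\Theta\smallsetminus\{\alpha\}$. Write
an arbitrary orbit as $y=y_0a^m$, where $y_0$ is deep and $y_0a^{-1}$ is not. Both
$|m|$ and $|H(y_0)|$ are $O(1+|H(y)|)$. So \ref{Ae} gives
$\|U(\delta_{y_0})\|_k=O((1+|H(y)|)^k)$. By Proposition \ref{formula},
$\iota\delta_y$ is the first entry of $C^m\Pi\,U(\delta_{y_0})$, and
\[
C^m\Pi=\frac1{2\pi i}\Bigl(\oint_{|t|=1+\eta}-\oint_{|t|=1-\eta}\Bigr)
t^m(t-C)^{-1}\,dt
\]
for all small $\eta>0$. Take $\eta$ to be a small constant times $(1+|m|)^{-1}$,
so that $t^m$ is bounded on the contour. By \eqref{resolvent} and Lemma
\ref{commutator}, $\|\iota\delta_y\|_k$ is bounded by a polynomial in $|H(y)|$.
The number of orbits grows polynomially, so $\iota$ is continuous.

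If $y$ is deep, then $m\ge0$ and $(e-\iota)\delta_y$ is the first entry of
$C^m\Pi_<U(\delta_{y_0})$. The operator $C^m\Pi_<$ is the integral of
$(2\pi i)^{-1}t^m(t-C)^{-1}$ over a fixed circle of radius less than one. Since
$m\ip\alpha a=\ip\alpha{H(y)}+O(1)$, Lemma \ref{commutator} gives \eqref{error}.
\end{proof}

\section{Growth of smooth asymptotics}\label{sec:growth}

Let $\fc\subset\fa_X$ be the convex cone generated by the weights of the regular
$P_0$-eigenfunctions on $X$. Its elements are dominant, and it has nonempty
interior. In the split case the latter holds because $X$ is quasi-affine. For a
symmetric space with involution $\theta$, use the functions
$g\mapsto\ip{v^*}{\theta(g)^{-1}gv}$. Here $v$ is a highest weight vector whose
weight is a dominant $\theta$-anti-invariant character $\xi$, and $v^*$ is the
dual lowest weight vector; the function has weight $2\xi$.

\begin{lemma}\label{weights}
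For each $\mu\in\fc$, the quantity $\ip\mu{H(xg)-H(x)-H_G(g)}$ is bounded above on
$X\times G$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is the weight of an eigenfunction $\varphi$. Its
translates span a finite-dimensional algebraic representation, on which $g$ has
norm $O(e^{\ip\mu{H_G(g)}})$. Fix a norm on the dual, and let $\|x\|$ be the norm
of evaluation at $x$. Then $\|xg\|=O(\|x\|e^{\ip\mu{H_G(g)}})$. For $x=x_ibk$ as
in \S\ref{ssgeometry}, this gives $\|x\|=O(e^{\ip\mu b})$. The opposite bound
follows from $|\varphi(x_ib)|=e^{\ip\mu b}|\varphi(x_i)|\ne0$. So
$\log\|x\|-\ip\mu{H(x)}$ is bounded, and the lemma follows.
\end{proof}

The cone $\pr_\Theta\fc$ has nonempty interior in $\fa_\Theta$ and lies in the
closed positive chamber. For $\xi\in\fa_\Theta$, we write $\xi\gg0$ if a
sufficiently large ball around $\xi$ lies in this cone.

\begin{proposition}\label{growth}
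If $\xi\gg0$, then for all $\Phi\in\cS(X)^J$ and $f\in\cS(X_\Theta)^J$,
\[
\sum_{\lambda\in\Lambda_\Theta}|\ip\Phi{e_\Theta\lambda f}|\,e^{\ip\xi\lambda}
<\infty .
\]
\end{proposition}

\begin{proof}
Put $a=a_\Theta$ and $C=C_a$, and let $\mu\in\fc$. The constants $c_0,c_1,\dots$
below do not depend on $\mu$; the constants implied by $O(\cdot)$ may. Let $B$ be
the completion of $\cS(X)^J$ for the norm $\|e^{-\ip\mu H}F\|_{L^2}$. By Lemma
\ref{weights}, the Hecke operator given by the probability measure on $JgJ$ has
norm $O(e^{\ip\mu{H_G(g)}})$ on $B$. We claim that
\begin{equation}\label{radius}
\text{the spectral radius of $C^{-1}$ on $B^d$ is at most }e^{\ip\mu a+c_1}.
\end{equation}

Let $\mathcal B$ be the closure of $\cH$ in $\operatorname{End}(B)$, and let $t$
be in the spectrum of $C$. The central element $p_a(t)$ is not invertible in
$\mathcal B$, so it lies in a maximal two-sided ideal, which is closed. The
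quotient is a simple Banach algebra, so its center is $\CC$. As $\cH$ is finite
over $\fz$, the quotient is finite-dimensional. A simple module over it is $\pi^J$
for an irreducible smooth representation $\pi$. The element $p_a(t)$ vanishes on
$\pi$, and the matrix coefficients of $\pi$ are $O(e^{\ip\mu{H_G(g)}})$. By
\eqref{roots}, it remains to bound $\ip{\nu_\pi}{wa}$, where $\nu_\pi$ is the real
part of the cuspidal support of $\pi$.

By the Langlands classification, $\pi$ embeds in $I_{Q^-}(\tau\otimes e^\kappa)$.
Here $Q$ is a standard parabolic with Levi subgroup $L$, $\tau$ is tempered, and
$\kappa\in\fa_L$ is dominant. We have $\nu_\pi=\nu_\tau+\kappa$. The entries of
$C^{-1}$ are Hecke operators, so they are uniformly bounded on the unitary
representations $I_{Q^-}(\tau)$. By \eqref{roots}, $\ip{\nu_\tau}{wa}\le c_0$.

The Jacquet module of $\pi$ along $Q^-$ has $\tau\otimes e^\kappa$ as a quotient.
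Casselman's theorem on the asymptotics of matrix coefficients \cite[\S4]{Ca}
therefore gives $\ip{\kappa-\rho}b\le\ip\mu b$ for all dominant $b\in\fa_L$, where
$\rho$ is half the sum of the positive roots. Take $b=\pr_La$. It is dominant, and
it is the average of $a$ over the Weyl group of $L$. As $a$, $\kappa$ and
$\mu+\rho$ are dominant,
\[
\ip\kappa{wa}\le\ip\kappa a=\ip\kappa b\le\ip{\mu+\rho}b\le\ip{\mu+\rho}a .
\]
This proves \eqref{radius}.

Given $\lambda$, choose $0\le n\le c_2|\lambda|+O(1)$ so that $a^n\lambda f$ is
supported on deep orbits. By \ref{Ae}, the vector
$U=(e_\Theta a^{n+j}\lambda f)_{0\le j<d}$ has norm
$O(e^{-\ip\mu\lambda-n\ip\mu a})$ in $B^d$. By Lemma \ref{recurrence},
$e_\Theta\lambda f$ is the first entry of $C^{-n}U$, and by \eqref{radius},
$\|C^{-n}\|=O(e^{n(\ip\mu a+c_1+1)})$. The terms $n\ip\mu a$ cancel. Pairing with
$\Phi$ is continuous on $B$, so
\[
\ip\Phi{e_\Theta\lambda f}=O\bigl(e^{-\ip\mu\lambda+c_3|\lambda|}\bigr).
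\]
Apply this to finitely many $\mu$, whose projections are the points $\xi\pm Ru_i$,
for an orthonormal basis $(u_i)$ of $\fa_\Theta$ and
$R=(c_3+1)\sqrt{\dim\fa_\Theta}$. The best of these bounds is
$O(e^{-\ip\xi\lambda-|\lambda|})$.
\end{proof}

\part{Discrete and cuspidal summands}

\section{The discrete summand}\label{sec:disc}

\begin{proposition}\label{discrete}
The transform identifies $\sC(X_\Theta)^J_\disc$ with
$C^\infty(\hat\Lambda_\Theta,V_\Theta)$. Orthogonal projection to the discrete
spectrum is continuous on $\sC(X_\Theta)$, and
\begin{equation}\label{generationC}
\sC(X_\Theta)=\sum_{\Omega\subset\Theta}\iota_\Omega^\Theta\,\sC(X_\Omega)_\disc .
\end{equation}
\end{proposition}

\begin{proof}
Fix a degree $\gamma\in\Gamma_\Theta$. A subscript $\gamma$ will denote
$J$-invariant functions supported where $\deg_\Theta=\gamma$. Let $D_\gamma$ be
the discrete part of $L^2(X_\Theta)_\gamma$, and consider the continuous map
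\[
\mathsf I=\sum_{\alpha\in\Theta}\iota^\Theta_{\Theta\smallsetminus\{\alpha\}}:\
\bigoplus_{\alpha\in\Theta}\sC(X_{\Theta\smallsetminus\{\alpha\}})_\gamma
\longrightarrow\sC(X_\Theta)_\gamma .
\]
By \ref{Aiota}, $D_\gamma$ is the orthogonal complement of its image.

For an orbit $y\subset X_\Theta$ of degree $\gamma$, choose $\alpha\in\Theta$ with
$\ip\alpha{H(y)}$ maximal. By \S\ref{ssgeometry}, this maximum is at least a
positive constant times $|H(y)|$, with finitely many exceptions. So all but
finitely many $y$ correspond to a deep orbit
$y'\subset X_{\Theta\smallsetminus\{\alpha\}}$. Set
$\mathsf T\delta_y=\delta_{y'}$ for those, and $\mathsf T\delta_y=0$ for the
others. The operator $\mathsf T$ is continuous for all the norms $\|\cdot\|_k$.

Put $R=1-\mathsf{IT}$. Apart from the exceptional orbits,
$R\delta_y=(e-\iota)\delta_{y'}$. By \eqref{error}, the matrix of $R$ in the basis
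$(\delta_y)$ decreases rapidly in both variables. Hence $R$ is compact on
$L^2(X_\Theta)_\gamma$, and both $R$ and $R^*$ map this space continuously into
$\sC(X_\Theta)_\gamma$.

Let $N=\ker(1-R^*)$. It is finite-dimensional, it lies in $\sC(X_\Theta)$, and it
contains $D_\gamma$. By the Fredholm alternative, for $F\in N^\perp$ the equation
$u-Ru=F$ has a solution $u$ that depends linearly and continuously on $F$. If $F$
is in $\sC(X_\Theta)$, so is $u=F+Ru$, and $F=\mathsf I(\mathsf Tu)$. Moreover
$D_\gamma+\operatorname{im}\mathsf I$ is dense in $L^2(X_\Theta)_\gamma$, so it
projects onto the finite-dimensional space $N$. It follows that the map
\[
D_\gamma\oplus\bigoplus_\alpha\sC(X_{\Theta\smallsetminus\{\alpha\}})_\gamma
\longrightarrow\sC(X_\Theta)_\gamma
\]
is onto, and has a continuous linear section.

In particular $V_\Theta\subset\sC(X_\Theta)$. A series $F=\sum\lambda F_\lambda$
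lies in $\sC(X_\Theta)$ exactly when all $\|F_\lambda\|_k$ decrease rapidly in
$\lambda$. With Lemma \ref{model} this gives the first assertion.

Next, apply the sections for $\gamma\in\Gamma_\Theta^0$ to each $F_\lambda$,
translate by $\lambda$, and sum. The sum converges, because $\lambda$ has norm at
most $(1+|\lambda|)^k$ for $\|\cdot\|_k$. This writes $F$, continuously, as an
element of $\sC(X_\Theta)_\disc$ plus an element of
$\sum_\alpha\iota^\Theta_{\Theta\smallsetminus\{\alpha\}}
\sC(X_{\Theta\smallsetminus\{\alpha\}})$. The two terms are orthogonal, which
gives the second assertion. Induction on $|\Theta|$ gives \eqref{generationC}.
\end{proof}

\section{The cuspidal summand}\label{sec:cusp}

Call $F\in C^\infty(X_\Theta)^J$ \emph{cuspidal} if $e_\Omega^{\Theta*}F=0$ for
all $\Omega\subsetneq\Theta$.

\begin{lemma}\label{cuspchar}
A function $F$ is cuspidal if and only if all elements of $\cH F$ are supported in
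one set that is compact modulo $\Lambda_\Theta$.
\end{lemma}

\begin{proof}
If $F$ is cuspidal, every element of $\cH F$ vanishes on the orbits that are deep
for some pair $\Theta\smallsetminus\{\alpha\}\subset\Theta$. The remaining orbits
are finite in number modulo $\Lambda_\Theta$. Conversely, suppose the support
condition holds. For $f\in\cS(X_\Omega)^J$ and all large $n$, the function
$e^\Theta_\Omega a_\Omega^nf$ is orthogonal to $\fz F$. By Lemma
\ref{recurrence}, the same is true for $n=0$.
\end{proof}

Since $\CC[\Lambda_\Theta]$ is Noetherian, the lemma shows that the compactly
supported cuspidal functions form the space $\cS(X_\Theta)^J_\cusp$ of the
introduction. We denote it by $M_\Theta$.

\begin{proposition}\label{cuspidal}
The space $M_\Theta$ is an orthogonal direct summand of $\cS(X_\Theta)^J$. The
transform identifies it with $\CC[\hat X_\Theta^\cusp,\mathcal L_\Theta]^J$, and
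\begin{equation}\label{generationS}
\cS(X_\Theta)^J=\sum_{\Omega\subset\Theta}e_\Omega^\Theta M_\Omega .
\end{equation}
\end{proposition}

\begin{proof}
The maps $e^\Theta_\Omega$ preserve $\deg_\Theta$, so a function is cuspidal if
and only if each of its homogeneous parts is. By Lemma \ref{cuspchar}, the
cuspidal functions of a given degree form a finite-dimensional space of compactly
supported functions. By Proposition \ref{formula} they are orthogonal to the
images of the $\iota_\Omega^\Theta$, $\Omega\subsetneq\Theta$, so they are
discrete. Let $V_\Theta^\cusp\subset V_\Theta$ be spanned by those with degree in
$\Gamma_\Theta^0$.

The space $C^\infty(X_\Theta)^J_\cusp$ of cuspidal functions thus consists of all
series $\sum\lambda F_\lambda$ with $F_\lambda\in V_\Theta^\cusp$, and $M_\Theta$
consists of the finite ones. Orthogonal projection, applied in each degree,
defines the cuspidal projection on $C^\infty(X_\Theta)^J$. It preserves compact
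support. By Lemma \ref{cuspchar}, the subspace $V_\Theta^\cusp$ of the fiber at
$\chi$ consists of the eigenfunctions that generate a module of functions with
compact support modulo the center. So, under Lemma \ref{model}, the projection
$V_\Theta\to V_\Theta^\cusp$ is the quotient map $\sL_\Theta\to\mathcal L_\Theta$.
This proves the first two assertions.

Every linear form on $\cS(X_\Theta)^J$ is given by a $J$-invariant function. If
the form vanishes on the images of all $e^\Theta_\Omega$ with
$\Omega\subsetneq\Theta$, the function is cuspidal. If the form also vanishes on
$M_\Theta$, the function is zero. So these subspaces span $\cS(X_\Theta)^J$, and
\eqref{generationS} follows by induction.
\end{proof}

We write $M_\Theta=\bigoplus_YM_Y$, where $Y$ runs over the components contained
in $\hat X_\Theta^\cusp$. The ring $\CC[\hat X_\Theta^\cusp]$ acts on $M_\Theta$
by matrices over $\CC[\Lambda_\Theta]$, so it acts on infinite series as well. In
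particular, $e^*_{\Theta,\cusp}\Phi$ has a part $e_Y^*\Phi$ over each $Y$. We
define $E_Y^*\Phi$ in the same way.

\part{Scattering}

\section{The unitary case}\label{sec:unitary}

Let $w\in W_X(\Omega,\Theta)$. Since $S_w\lambda=(w\lambda)S_w$, there is a
measurable family of unitary maps $s_w(\chi):V_\Theta\to V_\Omega$ with
\[
\widehat{S_wF}(w\chi)=s_w(\chi)\hat F(\chi).
\]

\begin{proposition}\label{regular}
The function $s_w$ is rational and has no poles on $\hat\Lambda_\Theta$. It has a
denominator that is a product of factors $\chi(\lambda)-r$, where $r\in\CC^\times$
and $\lambda\ne0$ is proportional to the projection to $\fa_\Theta$ of a root of
$X$.
\end{proposition}

\begin{proof}
\emph{Rationality.} The rational functions $E^*_{\Theta,\disc}\Phi$, for
$\Phi\in\cS(X)^J$, span $\CC(\hat\Lambda_\Theta)\otimes V_\Theta$ over
$\CC(\hat\Lambda_\Theta)$. Otherwise some nonzero
$g\in\CC[\Lambda_\Theta]\otimes V_\Theta$ would be orthogonal to all of them at
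almost every point. By \ref{Aeis}, $\iota_\Theta a_\Theta^ng$ would then vanish
for all $n$, contrary to \eqref{asymiso}. By Theorem \ref{L2}, $s_w$ takes
$E^*_{\Theta,\disc}\Phi$ to $E^*_{\Omega,\disc}\Phi$. So $s_w$ is rational.

\emph{Reduction to one variable.} Call $w\ne1$ \emph{elementary} if it lies in the
subgroup $W_\Xi$ generated by the reflections in a set
$\Xi=\Theta\cup\{\alpha\}\subset\Delta_X$. Given $\Theta$ and $\alpha$, there is
exactly one such element. The chambers of $\fa_\Theta$ are the preimages of the
positive chambers of the spaces $\fa_\Omega$ under the elements of the sets
$W_X(\Omega,\Theta)$. A minimal gallery of chambers expresses any $w$ as a product
of elementary elements \cite[\S1.2]{Ca}, \cite[\S I.1]{MW}. Since
$S_{w'}S_w=S_{w'w}$, we may assume that $w$ is elementary.

Let $a=a_\Xi$, and let $f$, $g$ be discrete $L^2$-functions on $X_\Theta$,
$X_\Omega$. By \eqref{asymiso} for $\Xi$, transitivity and \eqref{ii},
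\[
\ip{\iota_\Theta^\Xi f}{\iota_\Omega^\Xi g}
=\lim_{n\to\infty}\ip{\iota_\Theta a^nf}{\iota_\Omega a^ng}
=\lim_{n\to\infty}\sum_{v\in W_X(\Omega,\Theta)}\ip{(va)^na^{-n}S_vf}{g}.
\]
The stabilizer of $a$ in $W_X$ is $W_\Xi$. For $v\notin W_\Xi$, the translation
$(va)^na^{-n}$ goes to infinity, and the term tends to zero. What remains is the
term $v=w$, together with $v=1$ if $\Omega=\Theta$. Hence $S_w$ equals
$\iota^{\Xi*}_{\Omega,\disc}\iota_\Theta^\Xi$, minus the identity if
$\Omega=\Theta$. In particular, $S_w$ preserves $\deg_\Xi$.

Choose homogeneous bases of $V_\Theta$ and $V_\Omega$. The Fourier coefficients of
each entry of $s_w$ are then supported on one coset of
$\Lambda_\Theta\cap\fa_\Xi^\perp$. This group is infinite cyclic, generated by a
multiple $\lambda_1$ of $\pr_\Theta\alpha$. So the entry has the form
$\chi(\lambda_0)\varphi(\chi(\lambda_1))$, where $\varphi$ is a rational function
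of one variable. As $s_w$ is unitary, $\varphi$ is bounded on the unit circle, and
so has no pole there.
\end{proof}

\begin{proposition}\label{fibers}
For $\sigma\in\hat X_\Theta^\disc$, the map $s_w$ takes $\sL^J_{\Theta,\sigma}$
isomorphically onto $\sL^J_{\Omega,{}^w\sigma}$.
\end{proposition}

\begin{proof}
Suppose that the block of $s_w(\chi)$ from $\sL^J_{\Theta,\sigma}$ to
$\sL^J_{\Omega,\tau}$ is nonzero. By continuity it stays nonzero when we twist
$\sigma$ by $e^{i\xi}$ and $\tau$ by $e^{iw\xi}$, for $\xi\in\fa_\Theta$ near $0$.
These blocks are $\cH$-linear. So there is a nonzero $G$-map
$I_{P_\Theta^-}(\sigma\otimes e^{i\xi})\to I_{P_\Omega^-}(\tau\otimes e^{iw\xi})$.

By Frobenius reciprocity, $\tau\otimes e^{iw\xi}$ is a subquotient of one of the
terms of the geometric lemma, indexed by some $v\in W$. The central characters of
the subquotients of that term have the form $\psi e^{iv\xi}$, with $\psi$ in a
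finite set independent of $\xi$. For $\xi$ outside a set of measure zero, this
forces $\pr_{L_\Omega}\circ v=w$ on $\fa_\Theta$. Both $v$ and $w$ are isometries,
so $v=w$ on $\fa_\Theta$. Then $w^{-1}v$ fixes $a_\Theta$, so it lies in the Weyl
group of $L_\Theta$. The term in question is therefore
${}^w(\sigma\otimes e^{i\xi})$, and $\tau\simeq{}^w\sigma$. Since $s_w(\chi)$ is
invertible, the proposition follows.
\end{proof}

We write $\sS_w$ for the resulting rational family of maps
$\sL_{\Theta,\sigma}\to\sL_{\Omega,{}^w\sigma}$. It is $\fz$-linear, so
$\fp_{{}^wY}=\fp_Y$ for every component $Y$.

\section{The smooth case}\label{sec:smooth}

\begin{lemma}\label{agree}
For each component $Y\subset\hat X_\Theta^\cusp$ there is
$z=z^*\in\fz\smallsetminus\fp_Y$ such that $e_\Theta zf=\iota_\Theta zf$ for all
$f\in M_Y$.
\end{lemma}

\begin{proof}
Let $Y'$ be a component of some $\hat X_\Omega^\disc$. For $f\in M_Y$, let
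$\phi(f)\in L^2(Y',\sL^J_\Omega)$ be the part over $Y'$ of
$\iota^*_{\Omega,\disc}(e_\Theta-\iota_\Theta)f$. By Theorem \ref{L2}, it is
enough to find $z$ that kills $\phi$ for each of the finitely many $Y'$.

If $\fp_{Y'}\not\subset\fp_Y$, choose $z_{Y'}\in\fp_{Y'}\smallsetminus\fp_Y$. It
kills $\phi$. Let $z$ be the product of all these $z_{Y'}^*z_{Y'}$. We show that
$\phi=0$ in the remaining cases.

If $\fp_{Y'}\subsetneq\fp_Y$, some element of $\fz$ kills $M_Y$ and is nonzero
almost everywhere on $Y'$. So $\phi=0$.

Suppose that $\fp_{Y'}=\fp_Y$. By Lemmas \ref{model} and \ref{recurrence}, the
varieties $Y_\CC$ and $Y'_\CC$ are finite over $\operatorname{Spec}\fz$, so they
have the same image. By \eqref{norm}, their unitary points are exactly those at
which $|\nu|$ takes its minimum on this image. Hence, for $\sigma'\in Y'$, every
point of $Y_\CC$ with the same image as $\sigma'$ is unitary. Thus the eigenvalues
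of $a=a_\Theta$ on the finite-dimensional space
$M_Y\otimes_{\fz,\sigma'}\CC$ have absolute value one.

Since $M_Y$ has countable dimension, $f\mapsto\phi(f)(\sigma')$ is defined and
factors through that space for almost every $\sigma'$. So
$n\mapsto\phi(a^nf)(\sigma')$ is an exponential polynomial whose exponents have
absolute value one. By Proposition \ref{formula},
$\sum_{n\ge0}\|\phi(a^nf)\|^2<\infty$. So for almost every $\sigma'$ this
exponential polynomial tends to zero, and hence vanishes identically.
\end{proof}

\begin{proposition}\label{mellin}
Let $\Phi\in\cS(X)^J$ and $\xi\gg0$. On the torus $|\chi|=e^\xi$, the transform of
$e^*_{\Theta,\cusp}\Phi$ converges absolutely and equals
$E^*_{\Theta,\cusp}\Phi$. In particular, $e_Y^*\Phi=0$ if and only if
$E_Y^*\Phi=0$.
\end{proposition}

\begin{proof}
Convergence follows from Proposition \ref{growth}, with $f$ running over a basis
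of $V_\Theta^\cusp$. Fix $Y$, and take $z$ as in Lemma \ref{agree}. By adjunction,
$ze_Y^*\Phi$ is the cuspidal part over $Y$ of $z\iota_\Theta^*\Phi$. By
\ref{Aeis}, its transform on the unitary set is $zE_Y^*\Phi$. Choose a nonzero
$q\in\CC[\Lambda_\Theta]$ such that $qE_Y^*\Phi$ is regular. Then $qze_Y^*\Phi$ is
a finite series, and its transform is $qzE^*_Y\Phi$ everywhere. On the shifted
torus we may cancel $qz$, which is nonzero almost everywhere over $Y$.
\end{proof}

\begin{proposition}\label{packets}
The maps $\sS_w$ take $\mathcal L_\Theta$ to $\mathcal L_\Omega$. For
$f\in M_\Theta$ and every $\Omega$,
\begin{equation}\label{ee}
E^*_{\Omega,\cusp}\,e_\Theta f=\sum_{w\in W_X(\Omega,\Theta)}\sS_w\hat f .
\end{equation}
If $\Omega\sim\Theta$, the function $e_\Omega^*e_\Theta f$ is cuspidal.
\end{proposition}

\begin{proof}
Let $f\in M_Y$, and take $z$ as in Lemma \ref{agree}. We first prove that, over
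each component $Y'\subset\hat X_\Omega^\cusp$, the left side of \eqref{ee} equals
the cuspidal projection of the right side.

If $\fp_{Y'}=\fp_Y$, the equality holds for $zf$, by Lemma \ref{agree},
\ref{Aeis} and \eqref{ii}. We can cancel $z$ because $z\notin\fp_{Y'}$.

If $\fp_{Y'}\ne\fp_Y$, the right side vanishes over $Y'$. By Proposition
\ref{mellin}, the left side vanishes over $Y'$ for all $f\in M_Y$ if and only if
$e_\Theta M_Y\perp e_\Omega M_{Y'}$. This condition is symmetric in $Y$ and $Y'$,
so we may assume that $\fp_Y\not\subset\fp_{Y'}$. The rational section
$E^*_{Y'}e_\Theta f$ is then killed by an element outside $\fp_{Y'}$, and so is
zero.

In particular, $e_\Theta M_\Theta\perp e_\Xi M_\Xi$ unless $\Xi\sim\Theta$. Now
let $\Omega\sim\Theta$ and $\Xi\subsetneq\Omega$. No subset of $\Xi$ is associate
to $\Theta$, so \eqref{generationS} gives
\begin{equation}\label{perp}
e_\Theta M_\Theta\perp e_\Xi\,\cS(X_\Xi)^J .
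\end{equation}
This says that $e_\Omega^*e_\Theta f$ is cuspidal.

It remains to show that each $\sS_w\hat f$ is cuspidal. If
$g\in e_\Xi^\Omega\cS(X_\Xi)^J$, then Proposition \ref{formula} places
$\iota_\Omega g$ in the closure of $e_\Xi\cS(X_\Xi)^J$. By \eqref{perp},
$\iota_\Omega g$ is orthogonal to $e_\Theta zf=\iota_\Theta zf$. So
$\iota_\Omega^*\iota_\Theta zf$ is cuspidal, hence discrete, and by \eqref{ii} it
equals $\sum_wS_wzf$.

Let $u_w$ be the part of $S_wzf$ orthogonal to the cuspidal functions. Replacing
$f$ by $\lambda f$, we get $\sum_w\chi(w\lambda)\hat u_w(\chi)=0$ for all
$\lambda\in\Lambda_\Theta$ and almost all $\chi\in\hat\Lambda_\Omega$. Distinct
elements of $W_X(\Omega,\Theta)$ have distinct restrictions to $\fa_\Theta$, so
the characters $\chi\circ w$ are distinct for almost all $\chi$. By linear
independence of characters, every $u_w$ is zero. Finally we cancel $z$, which is
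not in $\fp_{{}^wY}$.
\end{proof}

\part{Paley--Wiener theorems}

\section{The Harish-Chandra Schwartz space}\label{sec:HC}

\begin{proof}[Proof of Theorem \ref{PWC}]
Part (1) is Proposition \ref{discrete}, read through Lemma \ref{model}. Part (2)
follows from Propositions \ref{regular} and \ref{fibers}, applied to $w$ and to
$w^{-1}$.

For (3), we have $\sC(X)=\sum_\Theta\iota_\Theta\sC(X_\Theta)_\disc$ by
\eqref{generationC}. By \eqref{ii} and part (2), $\iota^*$ therefore maps $\sC(X)$
into $\bigl(\bigoplus_\Theta\sC(X_\Theta)_\disc\bigr)^\inv$. By Theorem \ref{L2},
its inverse on invariant collections is
$\sum_\Theta c(\Theta)^{-1/2}\iota_\Theta$. This inverse takes
$\bigl(\bigoplus_\Theta\sC(X_\Theta)_\disc\bigr)^\inv$ continuously into $\sC(X)$,
by Proposition \ref{continuity}. At each level $J$ we thus have a continuous
bijection of Fr\'echet spaces, and hence an isomorphism.

The statement about normalized constant terms follows from \ref{Aeis} and part
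(1), since $c(\Theta)$ depends only on the associate class of $\Theta$. In
particular, $E^*_{\Theta,\disc}\Phi$ is smooth on the unitary set. A rational
function that is smooth near a real point is regular there: by Taylor expansion
its denominator divides its numerator in the completed local ring, and hence in
the local ring.
\end{proof}

\section{The Schwartz space}\label{sec:S}

\begin{proof}[Proof of Theorem \ref{PWS}]
Part (1) is Proposition \ref{cuspidal}, and the first assertion of (2) is in
Proposition \ref{packets}.

For a collection $F=(F_\Theta)_\Theta$ of rational cuspidal sections, put
\[
(\Sym F)_\Omega=\sum_\Theta\ \sum_{w\in W_X(\Omega,\Theta)}\sS_wF_\Theta .
\]
This collection is invariant. It does not change if a section placed at $\Theta$
is replaced by its image under $\sS_w$, placed at $w\Theta$. If $F$ is already
invariant, then $(\Sym F)_\Omega=c(\Omega)F_\Omega$. These three facts give
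\[
\Bigl(\bigoplus_\Theta\CC^+[\hat X_\Theta^\cusp,\mathcal L_\Theta]\Bigr)^\inv
=\Sym\Bigl(\bigoplus_\Theta\CC[\hat X_\Theta^\cusp,\mathcal L_\Theta]\Bigr).
\]
By \eqref{generationS} and \eqref{ee}, the right side is exactly the image of
$\cS(X)$ under $\bigoplus_\Theta E^*_{\Theta,\cusp}$. If $\Phi\in\cS(X)^J$ has
image zero, Proposition \ref{mellin} shows that $\Phi$ is orthogonal to every
$e_\Theta M_\Theta$. Then $\Phi=0$ by \eqref{generationS}. This proves (2).

By Proposition \ref{regular}, an element of
$\CC^+[\hat X_\Theta^\cusp,\mathcal L_\Theta]^J$ has poles only on finitely many
divisors $\chi(\lambda)=r$, where $\lambda$ is proportional to a projected root.
The linear form $\ip{\cdot}\lambda$ does not vanish on the open positive chamber,
so $|\ip\xi\lambda|$ is large when $\xi\gg0$. The element therefore has a Laurent
expansion on the torus $|\chi|=e^\xi$. This expansion does not depend on
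$\xi\gg0$, because such $\xi$ form a convex set. We regard it as a series
$\sum\lambda F_\lambda$ in $C^\infty(X_\Theta)^J_\cusp$. The resulting map is
injective, and it commutes with $\cH$ and with $\CC[\hat X_\Theta^\cusp]$. This is
the embedding in (3).

The maps $\mathfrak S_w$ inherit equivariance and the composition law from the
$\sS_w$. By construction, $\cS^+(X_\Theta)_\cusp$ is spanned by the spaces
$\mathfrak S_w\cS(X_\Omega)_\cusp$. Proposition \ref{mellin} says that
$e^*_{\Theta,\cusp}\Phi$ is the expansion of $E^*_{\Theta,\cusp}\Phi$. So the
formula for $e_\Omega^*e_\Theta$ follows from Proposition \ref{packets}, and the
last isomorphism of (3) follows from (2).
\end{proof}

\begin{remark}
In \cite{DHS}, the function $\mathfrak S_wf$, for $f\in\cS(X_\Theta)_\cusp$, is
defined by shifting the contour in the source. In our notation, this means
expanding $\sS_w\hat f$ on the torus $|\chi|=e^{-w\xi}$, with $\xi\gg0$ in
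$\fa_\Theta$. The two definitions agree. Indeed, factor $w$ along a minimal
gallery, as in Proposition \ref{regular}. Then the poles of $\sS_w$ are attached
only to walls that separate the positive chamber of $\fa_\Omega$ from $w\xi$, and
$-w\xi$ lies far on the positive side of each such wall.
\end{remark}

\end{document}
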